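\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfso}{\mathfrak{so}}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bt}{\boxtimes}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Com}{Com}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Code VOAs of arbitrary type]
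{Code vertex operator algebras for parafermion algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a vertex operator algebra $M_D$ to an even code $D$ of simple
currents for the parafermion algebra $K(\g,k)$, where $\g$ is any semisimple
Lie algebra and the levels are any positive integers. We realize $M_D$ as a
commutant in a lattice vertex operator algebra, classify its irreducible
twisted modules, and find all of them in a lattice module.
We also prove a converse. If all levels are at least $9$, then every extension
of $K(\g,k)$ is some $M_D$ if and only if no simple factor is exceptional and
no two factors are level-rank dual. All extensions of all tensor powers of
$K(\mfsl_2,k)$ are $\Z_k$-code vertex operator algebras if and only if
$k\ne2,4,6,10,28$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\g_1\oplus\cdots\oplus\g_\ell$ be a complex semisimple Lie algebra,
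and give each simple ideal $\g_r$ a positive integral level $k_r$. The
commutant of the Heisenberg subalgebra in $L_{\widehat\g}(k,0)$ is the
parafermion vertex operator algebra
\[
 K=K(\g,k)=K(\g_1,k_1)\otimes\cdots\otimes K(\g_\ell,k_\ell).
\]
It has simple currents $M^\alpha$ indexed by $\bigoplus_r Q_r/k_rQ_{r,L}$,
where $Q_r$ is the root lattice of $\g_r$ and $Q_{r,L}$ is spanned by the long
roots \cite{ADJR,DR}. A subgroup $D$ of this group is called a code.
For $K(\mfsl_2,k)^{\otimes\ell}$ the group is $(\Z_k)^\ell$. In that case
Arakawa, Yamada and Yamauchi \cite{AYY} showed that the extension
\[
 M_D=\bigoplus_{\alpha\in D}M^\alpha
\]
is a commutant in a lattice vertex operator algebra. They classified its
irreducible twisted modules and located them in a lattice module.
The cases $k=2,3$ go back to \cite{Mi,KMY}, and a variant for $\Z_{2k}$-codes
is treated in \cite{YY}.

In this article we prove these results for every $\g$ and all levels.
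For each even code $D$ we construct an even lattice $\Gamma_D$ such that $M_D$
is a commutant in $V_{\Gamma_D}$ (Theorem \ref{thm:MD}). Every irreducible
$M_D$-module occurs in $V_{(\Gamma_D)^\circ}$, and the twisted ones occur in a
lattice module independent of $D$ (Theorem \ref{thm:contain}). We determine the
$2$-cocycles which govern the splitting of induced modules. This gives a
classification of the irreducible twisted modules and a closed formula for
their number (Theorems \ref{thm:decomp} and \ref{thm:count}).

We then ask whether $K$ has any other extensions. Call a pair $(\g_r,k_r)$
\emph{exceptional} if $L_{\widehat\g_r}(k_r,0)$ has an extension which is not a
sum of simple currents. Each simple Lie algebra has only finitely many
exceptional levels \cite{Ga}. Call two pairs \emph{level-rank dual} if they are
\begin{equation}\label{eq:LR}
 (\mfsl_m,n),(\mfsl_n,m);\quad (\mfso_m,n),(\mfso_n,m);\quad\text{or}\quad
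 (\mfsp_{2m},n),(\mfsp_{2n},m).
\end{equation}
When all $k_r\ge9$, we show that every extension of $K$ is some $M_D$ if and
only if no factor is exceptional and no two factors are level-rank dual
(Theorem \ref{thm:ext}). The bound $9$ depends neither on the ranks nor on
$\ell$. For $\mfsl_2$ we settle all levels: the construction of \cite{AYY}
yields every extension of every $K(\mfsl_2,k)^{\otimes\ell}$ exactly when
$k\notin\{2,4,6,10,28\}$ (Theorem \ref{thm:sl2}).

The plan of the lattice realization is taken from \cite{AYY,DLY}. The explicit
Virasoro branching rules used in \cite{AYY} are replaced by two arguments with
affine weights. The role of a commutator form in the splitting of fixed points
was found by Fuchs, Schellekens and Schweigert \cite{FSS}. We compute the form
with Li's operators \cite{Li}; related commutators for loop groups appear in
\cite{TL}. The converse rests on the description of algebras in a product of
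categories by Davydov, Nikshych and Ostrik \cite{DNO}, who used it to find the
Witt relations for $\mfsl_2$. Gannon \cite[Section 1]{Ga} proposed using that
description, together with \cite{Sa} and a classification of braided
equivalences, to reduce semisimple $\g$ to its simple ideals. We carry out such
a reduction without classifying the equivalences.

Three things are not done here. We do not determine the exceptional pairs,
which is an open problem in general. The converse is not proved at levels below
$9$, except for tensor powers of $K(\mfsl_2,k)$. Finally, $K(\mathsf E_8,2)$ has
additional simple currents, and we do not include them in our codes.

Sections \ref{sec:pre} and \ref{sec:K} collect known results.
Section \ref{sec:lattice} places the irreducible $K$-modules in a lattice
module. We construct $M_D$ in Section \ref{sec:MD} and study its modules in
Section \ref{sec:mod}. The converse is proved in Section \ref{sec:ext}, and
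Section \ref{sec:ex} contains examples.
The symbol $\bt$ denotes the fusion product. We use $\otimes$ for tensor
products of vertex operator algebras, of their modules, and of their module
categories.

\section{Preliminaries}\label{sec:pre}

A vertex operator algebra is called \emph{strongly rational} if it is simple,
self-dual, rational, $C_2$-cofinite, and of CFT-type. In this section $V$ is
strongly rational, and $h(X)$ is the conformal weight of an irreducible module
$X$.

\subsection{Simple current extensions}\label{ss:sc}

Let $V_D=\bigoplus_{\alpha\in D}V^\alpha$ be a simple current extension of $V$
graded by a finite abelian group $D$. It is strongly rational
\cite[Theorem 2.14]{Ya}, and it is unique up to an isomorphism fixing $V$
\cite[Proposition 5.3]{DM1}. Let $\chi\in D^*=\Hom(D,\C^\times)$. On a
$\chi$-twisted module, the vertex operators of $V^\alpha$ involve powers $z^s$
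with $e^{2\pi is}=\chi(\alpha)$. For an irreducible $V$-module $X$, put
\[
 \chi_X(\alpha)=e^{2\pi i(h(V^\alpha\bt X)-h(X))},\qquad
 D_X=\{\alpha\in D\mid V^\alpha\bt X\cong X\}.
\]
The following is due to Lam and Yamauchi \cite{Lam,Ya}; see also
\cite[Section 2.2]{AYY}.

\begin{theorem}\label{thm:ind}
\textup{(1)} $V_D\bt X=\bigoplus_\alpha V^\alpha\bt X$ is a completely
reducible $D$-graded $\chi_X$-twisted module, and it depends only on the
$D$-orbit of $X$. Any irreducible twisted module containing $X$ is one of its
summands.

\textup{(2)} $\Hom_{V_D}(V_D\bt X,U)=\Hom_V(X,U)$ for a $\chi_X$-twisted module
$U$.

\textup{(3)} If $X$ lies in a homogeneous component of a $D$-graded
$\chi_X$-twisted module, then it generates a copy of $V_D\bt X$.
\end{theorem}

By (2), the endomorphism algebra of $V_D\bt X$ has a basis of automorphisms
$f_\beta$ of degree $\beta\in D_X$. It is thus a twisted group algebra, and
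$f_\beta f_\gamma=\phi(\beta,\gamma)f_\gamma f_\beta$ for an alternating
bicharacter $\phi$ of $D_X$. If $R$ is the radical of $\phi$, then this algebra
is a sum of $|R|$ matrix algebras of size $m=[D_X:R]^{1/2}$. Hence
\begin{equation}\label{eq:split}
 V_D\bt X=\bigoplus_{j=1}^{|R|}(U^j)^{\oplus m}
\end{equation}
with $U^j$ inequivalent and irreducible. By (1) and (2), each member of the
orbit of $X$ occurs $m$ times in $U^j$.

\subsection{Shift operators}

For $\beta$ in a Heisenberg subalgebra $\h\subset V_1$ of primary vectors acting
semisimply, Li's operator \cite{Li} is
\[
 \Delta(\beta,z)=z^{\beta(0)}
 \exp\Big(\sum_{n\ge1}\frac{\beta(n)}{-n}(-z)^{-n}\Big).
\]
It satisfies $\Delta(\beta,z)\Delta(\gamma,z)=\Delta(\beta+\gamma,z)$.
A \emph{$\beta$-shift} of a module is an invertible linear operator $\Psi$ with
\[
 Y(a,z)\Psi=\Psi\,Y(\Delta(\beta,z)a,z)\qquad(a\in V).
\]
It raises $\h$-weights by $\beta$. On an irreducible module, a $\beta$-shift is
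unique up to a scalar by Schur's lemma.

\subsection{Extensions and algebras}

An \emph{extension} of $V$ is a simple vertex operator algebra of CFT-type
containing $V$ with the same conformal vector. Suppose that $h(X)>0$ for all
irreducible $X\not\cong V$. Then the extensions of $V$ are strongly rational,
and they correspond to the connected \'etale algebras with trivial twist in the
modular category $\cB$ of $V$-modules \cite{HKL,KO}. We call these simply
\emph{algebras}.

The part of an algebra lying in a fusion subcategory is again an algebra
\cite[Corollary 3.3]{DNO}. For an algebra $A$, the induction $X\mapsto A\bt X$
is a braided tensor functor from the centralizer of $A$ to the category
$\cB^0_A$ of local $A$-modules \cite{CKM,KO}. We call an object \emph{pointed}
if it is a sum of simple currents. A pointed algebra is a simple current
extension. Indeed, if $X$ is a simple current, then
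$\Hom(X,A)=\Hom_A(A\bt X,A)$ is nonzero only when $A\bt X\cong A$, and it is
then one dimensional.

\begin{theorem}[{\cite[Theorem 3.6]{DNO}}]\label{thm:DNO}
Let $B$ be an algebra in $\cB\otimes\cB'$. There are subalgebras $A\in\cB$ and
$A'\in\cB'$ of $B$, fusion subcategories $\cE\subset\cB^0_A$ and
$\cE'\subset(\cB')^0_{A'}$, and a braid-reversing tensor equivalence
$\Phi:\cE\to\cE'$ such that $B\cong\bigoplus_Y Y^*\otimes\Phi(Y)$, where $Y$
runs over the simple objects of $\cE$.
\end{theorem}

\section{Parafermion vertex operator algebra $K(\g,k)$}\label{sec:K}

Let $\h$ be a Cartan subalgebra of $\g$ and $\cW$ the Weyl group. On each $\g_r$
let $(\cdot|\cdot)$ be the invariant form for which long roots have norm $2$.
We give $\h$ the form $\la\cdot,\cdot\ra=\bigoplus_rk_r(\cdot|\cdot)$ and use it
to identify $\h^*$ with $\h$. Thus $\la\beta,\gamma\ra=k_r(\beta|\gamma)$ for
coweights of $\g_r$, while $\la\lambda,\mu\ra=(\lambda|\mu)/k_r$ for weights.

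Let $Q$, $P$, $Q^\vee$, $P^\vee$ be the root, weight, coroot, and coweight
lattices. Then $Q^\vee=\bigoplus_rk_rQ_{r,L}$ is an even sublattice of $Q$, and
$P=(Q^\vee)^\circ$, $P^\vee=Q^\circ$, where ${}^\circ$ denotes the dual lattice.
Put $Z=P^\vee/Q^\vee$.

Write $\cL(\Lambda)=L_{\widehat\g}(k,\Lambda)$, $\Lambda\in P_+^k$, for the
irreducible modules of $\cL=\cL(0)$, and $h_\Lambda$ for their conformal
weights. For $\beta\in P^\vee$, let $\beta\cdot\Lambda\in P_+^k$ be the
conjugate of $\Lambda+\beta$ under $\cW\ltimes Q^\vee$. This is the usual action
of $Z$ by automorphisms of the affine Dynkin diagram. The space $\cL(\Lambda)$
with the operators $Y(\Delta(\beta,z)\,\cdot\,,z)$ is isomorphic to
$\cL(\beta\cdot\Lambda)$ \cite{Li}. As $V_{Q^\vee}\otimes K$-modules,
\[
 \cL(\Lambda)=\bigoplus_{\lambda\in(\Lambda+Q)/Q^\vee}
 V_{Q^\vee+\lambda}\otimes M^{\Lambda,\lambda},
\]
where $M^{\Lambda,\lambda}$ is the space of Heisenberg highest weight vectors of
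weight $\lambda$. We use the following results of \cite{ADJR,DR}.

(K1) $K=M^{0,0}$ is strongly rational, and its other irreducible modules have
positive conformal weight.

(K2) The $M^{\Lambda,\lambda}$ are the irreducible $K$-modules, and
$h(M^{\Lambda,\lambda})\in h_\Lambda-\la\lambda,\lambda\ra/2+\Z$.

(K3) $M^{\Lambda,\lambda}\cong M^{\Lambda',\lambda'}$ if and only if
$(\Lambda',\lambda')=(\beta\cdot\Lambda,\lambda+\beta)$ for some
$\beta\in P^\vee$.

(K4) The $M^\alpha=M^{0,\alpha}$, $\alpha\in Q/Q^\vee$, are inequivalent simple
currents, and $M^\alpha\bt M^{\Lambda,\lambda}=M^{\Lambda,\lambda+\alpha}$.
There are no other simple currents unless some $(\g_r,k_r)$ is
$(\mathsf E_8,2)$.

Let $P^\vee_\Lambda\subset P^\vee$ and $Z_\Lambda\subset Z$ be the stabilizers
of $\Lambda$. Since $\beta\cdot\Lambda\in\Lambda+\beta+Q$, we have
$P^\vee_\Lambda\subset Q\cap Q^\circ$. In particular $P^\vee_\Lambda$ is an
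integral lattice. By (K3) and (K4), the stabilizer of $M^{\Lambda,\lambda}$ in
$Q/Q^\vee$ is $Z_\Lambda$.

\section{Irreducible $K$-modules in $V_{N^\circ}$}\label{sec:lattice}

Put $\widetilde\g_r=\g_r$ if $\g_r$ is simply laced. If $\g_r$ has type
$\mathsf B_n,\mathsf C_n,\mathsf F_4$, or $\mathsf G_2$, let $\widetilde\g_r$
have type $\mathsf D_{n+1},\mathsf A_{2n-1},\mathsf E_6$, or $\mathsf D_4$,
respectively. Then $\g_r$ is the fixed subalgebra of a diagram automorphism of
$\widetilde\g_r$ \cite[Section 7.9]{Kac}. The normalized forms agree, and the
simple coroots of $\g_r$ are the orbit sums of those of $\widetilde\g_r$.
Restriction maps the affine simple roots of $\widetilde\g_r$ onto those of
$\g_r$, and it does the same for the affine fundamental weights.

Let $\widetilde Q_r$ be the root lattice of $\widetilde\g_r$, and set
$L=\bigoplus_r\widetilde Q_r^{\oplus k_r}$. The diagonal copy of $\g$ in
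$(V_L)_1$ generates $\cL$, and $\h$ is embedded isometrically in $\C\otimes L$.
Let $p$ be the orthogonal projection onto $\h$, and $p'=1-p$. The facts above
give $p(L)=Q$ and $L\cap\h=Q^\vee$. Put
\[
 N=L\cap\h^\perp,\qquad
 N(\alpha)=\{p'(x)\mid x\in L,\ p(x)=\alpha\}\quad(\alpha\in Q).
\]
Then $\alpha\mapsto N(\alpha)$ is an injective homomorphism from $Q/Q^\vee$ to
$N^\circ/N$. For $u\in N(\alpha)$ and $y\in L^\circ$ we have
\begin{equation}\label{eq:inner}
 \la u,u\ra\in-\la\alpha,\alpha\ra+2\Z,\qquad
 \la u,p'(y)\ra\in-\la\alpha,p(y)\ra+\Z.
\end{equation}
The Heisenberg highest weight vectors of $\h$-weight $p(y)$ in $V_{L+y}$ form
the $V_N$-module $V_{N+p'(y)}$. In particular $M^\alpha\subset V_{N(\alpha)}$.
Let $T=\Com_{V_L}(\cL)\subset V_N$, with Virasoro operators $L^T_n$.

\begin{proposition}\label{prop:com}
$M^\alpha=\{v\in V_{N(\alpha)}\mid L^T_{-1}v=0\}$ for $\alpha\in Q$.
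\end{proposition}

\begin{proof}
Since $\cL\subset\ker L^T_{-1}\subset\ker L^T_0$ in $V_L$, it suffices to show
that $\ker L^T_0=\cL$. Suppose first that $\g$ is simple. The module $V_L$ is a
sum of integrable highest weight modules for the affine Kac--Moody algebra of
$\g$. Since simple roots restrict to simple roots, every weight has the form
$\widehat\mu=k\Lambda_0-\widehat\beta$ with $\widehat\beta$ a sum of simple
roots, and $k\Lambda_0$ occurs once. By the Sugawara formula, $L^T_0$ acts on a
summand of highest weight $\widehat\mu$ as
\[
 \frac{|k\Lambda_0+\widehat\rho|^2-|\widehat\mu+\widehat\rho|^2}{2(k+h^\vee)}
 =\frac{(\widehat\beta\,|\,k\Lambda_0+\widehat\mu+2\widehat\rho)}{2(k+h^\vee)}.
\]
This is positive unless $\widehat\beta=0$. In general $L^T_0$ is a sum of such
nonnegative operators, one for each tensor factor.
\end{proof}

\begin{proposition}\label{prop:all}
For each $M^{\Lambda,\lambda}$ there is $y\in L^\circ$ such that $p(y)=\lambda$
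and $V_{N+p'(y)}$ contains $M^{\Lambda,\lambda}$.
\end{proposition}

\begin{proof}
It is enough to embed $\cL(\Lambda)$ in $V_{L^\circ}$, and we may assume that
$\g$ is simple. We use the classical multiplicity formula of Parthasarathy,
Ranga Rao and Varadarajan in its affine form.

An integral weight of level one is conjugate to a dominant one. So there is an
integrable highest weight module $U$ of level one with an extremal vector $u$
whose weight $\widehat\mu$ has finite part $\Lambda$. The highest weight of $U$
is restricted from $\widetilde\g$, so $U$ embeds in $V_{\widetilde Q^\circ}$. We
have $\widehat\mu(\alpha_i^\vee)\ge0$ for $i\ge1$ and
$\widehat\mu(\alpha_0^\vee)\ge1-k$. As $u$ is extremal, it follows that
\[
 e_iu=0\quad(i\ge1),\qquad e_0^ku=0.
\]
By \cite[Corollary 10.4]{Kac}, these are the defining relations of the graded
dual of $U'=L_{\widehat\g}(k-1,0)$ as a cyclic $\widehat{\mathfrak n}_+$-module.
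Hence there is a homogeneous $\widehat{\mathfrak n}_+$-homomorphism from this
dual to $U$ which sends the generator to $u$. It has finite rank, because the
weights of $U$ are bounded above. It is therefore a singular vector of
$U'\otimes U\subset V_{L^\circ}$ of weight $(k-1)\Lambda_0+\widehat\mu$, and
this vector generates $\cL(\Lambda)$.
\end{proof}

\section{$\Gamma_D$ and $M_D$ for a code $D$}\label{sec:MD}

Let $D\subset Q/Q^\vee$ be a code, and $\tD\subset Q$ its preimage. We call $D$
\emph{even} if $\tD$ is an even lattice. By (K2) this means that
$h(M^\alpha)\in\Z$ for all $\alpha\in D$. Set
\[
 \Gamma_D=\bigcup_{\alpha\in D}N(\alpha)\subset N^\circ.
\]

\begin{theorem}\label{thm:MD}
The lattice $\Gamma_D$ is even if and only if $D$ is even. In that case
\[
 M_D=\Com_{V_{\Gamma_D}}(T)=\bigoplus_{\alpha\in D}M^\alpha
\]
is a strongly rational simple current extension of $K$.
\end{theorem}

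\begin{proof}
The first assertion follows from \eqref{eq:inner}. The commutant of $T$ is the
kernel of $L^T_{-1}$, which is given by Proposition \ref{prop:com}. In the
simple algebra $V_{\Gamma_D}$ we have $Y(a,z)b\ne0$ for nonzero $a,b$. Thus
$M^\alpha\cdot M^\beta=M^{\alpha+\beta}$, and $M_D$ is a simple current
extension. It is strongly rational by Section \ref{ss:sc}.
\end{proof}

\begin{remark}
If $\tD$ is an odd integral lattice, then so is $\Gamma_D$, and the same
commutant is a vertex operator superalgebra. The results below apply to its even
part.
\end{remark}

\section{Irreducible $M_D$-modules}\label{sec:mod}

Let $D$ be even and $X=M^{\Lambda,\lambda}$. By Section \ref{sec:K},
\begin{equation}\label{eq:chi}
 \chi_X(\alpha)=e^{-2\pi i\la\alpha,\lambda\ra},\qquad
 D_X=D_\Lambda:=D\cap Z_\Lambda.
\end{equation}

\subsection{Twisted $M_D$-modules in $V_{N^\circ}$}

\begin{theorem}\label{thm:contain}
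\textup{(1)} For every $\chi\in D^*$, all irreducible $\chi$-twisted
$M_D$-modules occur in $V_{N^\circ}$.

\textup{(2)} All irreducible untwisted $M_D$-modules occur in
$V_{(\Gamma_D)^\circ}$.
\end{theorem}

\begin{proof}
Take $y$ for $X$ as in Proposition \ref{prop:all}. By \eqref{eq:inner} and
\eqref{eq:chi}, the twisted $V_{\Gamma_D}$-module
$V_{\Gamma_D+p'(y)}=\bigoplus_{\alpha\in D}V_{N(\alpha)+p'(y)}$ is a $D$-graded
$\chi_X$-twisted $M_D$-module. It contains $M_D\bt X$ by
Theorem \ref{thm:ind} (3). If $\chi_X=1$, then $p'(y)\in(\Gamma_D)^\circ$. Now
apply Theorem \ref{thm:ind} (1).
\end{proof}

\subsection{The commutator form}

For $\beta\in P^\vee_\Lambda$, the module $\cL(\Lambda)$ has a $\beta$-shift
$\Psi_\beta$. By uniqueness,
$\Psi_\beta\Psi_\gamma=c_\Lambda(\beta,\gamma)\Psi_\gamma\Psi_\beta$ for an
alternating bicharacter $c_\Lambda$ of $P^\vee_\Lambda$. Put
\[
 \phi_\Lambda(\beta,\gamma)=(-1)^{\la\beta,\gamma\ra}c_\Lambda(\beta,\gamma).
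\]
This bicharacter does not involve $D$, and it is the product of the
bicharacters of the simple ideals.

\begin{lemma}\label{lem:comm}
For $\beta,\gamma\in\tD\cap P^\vee_\Lambda$, the automorphisms of $M_D\bt X$ of
degrees $\beta$ and $\gamma$ satisfy
$f_\beta f_\gamma=\phi_\Lambda(\beta,\gamma)f_\gamma f_\beta$.
\end{lemma}

\begin{proof}
The algebra $S=\bigoplus_{\alpha\in D}V_{Q^\vee+\alpha}\otimes M^\alpha$ is a
simple current extension of $V_{Q^\vee}\otimes K$. By uniqueness we may regard
it both as a subalgebra of $\cL$ and as a subalgebra of $V_{\tD}\otimes M_D$.

Let $V_{\tD+\lambda}$ be the space $V_{\tD}$ with the twisted action
$Y(\Delta(\lambda,z)\,\cdot\,,z)$. Right multiplication $\tau_\beta$ by
$e^\beta$ in the twisted group algebra of $\tD$ is a $\beta$-shift of this
module, and
$\tau_\beta\tau_\gamma=(-1)^{\la\beta,\gamma\ra}\tau_\gamma\tau_\beta$.
The twists of $V_{\tD+\lambda}$ and $M_D\bt X$ cancel on $S$ by \eqref{eq:chi}.
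Hence
\[
 U=\bigoplus_{\alpha\in D}V_{Q^\vee+\lambda+\alpha}\otimes(M^\alpha\bt X)
 \subset V_{\tD+\lambda}\otimes(M_D\bt X)
\]
is an untwisted $S$-module, and $\tau_\beta\otimes f_\beta$ is a $\beta$-shift
of $U$.

Let $U'$ be the sum of the $\h$-weight spaces of $\cL(\Lambda)$ with weights in
$\lambda+\tD$. By Theorem \ref{thm:ind} (3), both $U$ and $U'$ are induced from
$V_{Q^\vee+\lambda}\otimes X$. This module has trivial stabilizer in $D$, so
$U\cong U'$ is irreducible. The operator $\Psi_\beta$ restricts to a
$\beta$-shift of $U'$. It is therefore proportional to
$\tau_\beta\otimes f_\beta$. Comparing commutators gives the lemma.
\end{proof}

Suppose that $\g$ is simple. If $Z_\Lambda$ is cyclic, choose
$\gamma\in P^\vee_\Lambda$ representing a generator, and put
$\Omega_\Lambda=\Z\gamma$. Otherwise $\g=\mfso_{2n}$ with $n\ge4$ even, and
$Z_\Lambda=Z$. In that case put
$\Omega_\Lambda=\Z\varpi_1^\vee+\Z\varpi_n^\vee$, where the $\varpi_i^\vee$ are
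the fundamental coweights. For semisimple $\g$, let $\Omega_\Lambda$ be the
direct sum of these lattices. It maps onto $Z_\Lambda$.

\begin{proposition}\label{prop:form}
The bicharacter $\phi_\Lambda$ descends to $Z_\Lambda$, and
$\phi_\Lambda(\beta,\gamma)=(-1)^{\la\beta,\gamma\ra}$ for
$\beta,\gamma\in\Omega_\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $\g$ is simple. Let $\beta\in Q^\vee$ and
$\gamma\in P^\vee_\Lambda$. Apply Lemma \ref{lem:comm} to $\g\oplus\g$, the
weight $(\Lambda,\Lambda)$, and the even lattice
$\tD=Q^\vee\oplus Q^\vee+\Z(\gamma,\gamma)$. The operator $f_{(\beta,0)}$ has
degree zero in $D$, so it is a scalar. It commutes with $f_{(\gamma,\gamma)}$,
whence $\phi_\Lambda(\beta,\gamma)=1$. Since
$\phi_\Lambda(\gamma,\beta)=\phi_\Lambda(\beta,\gamma)^{-1}$, the form descends.

It remains to show that $c_\Lambda=1$ on $\Omega_\Lambda$. In the cyclic case
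this holds because $c_\Lambda$ is alternating. So let $\g=\mfso_{2n}$ with $n$
even, and let $\Lambda=\sum x_i\epsilon_i$ be fixed by $Z$. The coweight
$\beta=\varpi_1^\vee$ replaces $(x_1,x_n)$ by $(k-x_1,-x_n)$, and
$\gamma=\varpi_n^\vee$ replaces each $x_i$ by $k/2-x_{n+1-i}$. Hence
\[
 x_1=k/2,\qquad x_n=0,\qquad x_i+x_{n+1-i}=k/2.
\]
Consider $\mathfrak a=\mfsl_2\oplus\mfsl_2\oplus\mfso_{2n-4}\supset\h$, where the
first two ideals have the roots $\epsilon_1+\epsilon_n$ and
$\epsilon_1-\epsilon_n$. The highest weight vector $v$ of $\cL(\Lambda)$
generates an irreducible $\widehat{\mathfrak a}$-module
$U=U_1\otimes U_2\otimes U_3$ of level $k$. Its highest weights are $k/2$,
$k/2$, and $(x_2,\ldots,x_{n-1})$. They are fixed by the components of $\beta$
and $\gamma$, so $\Psi_\beta U$ and $\Psi_\gamma U$ are isomorphic to $U$.

The difference of the Sugawara vectors of $\g$ and $\mathfrak a$ commutes with
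$\h$, so its modes commute with the shifts. The highest weight vector of
$\Psi_\beta U$ therefore has the same conformal weight and the same $\h$-weight
as $v$. It is thus a multiple of $v$. Hence $\Psi_\beta U=U$, and likewise
$\Psi_\gamma U=U$.

Now $\beta$ and $\gamma$ have the same component in the first ideal of
$\mathfrak a$. The component of $\gamma$ in the second ideal vanishes, as does
that of $\beta$ in $\mfso_{2n-4}$. By uniqueness of shifts, $\Psi_\beta$ and
$\Psi_\gamma$ are proportional on $U$ to operators $\Psi_1\otimes\Psi_2\otimes1$
and $\Psi_1\otimes1\otimes\Psi_3$. These commute, so
$c_\Lambda(\beta,\gamma)=1$.
\end{proof}

\subsection{Classification}

Let $R_\Lambda$ be the radical of $\phi_\Lambda$ on $D_\Lambda$. Thus
$R_\Lambda$ consists of the $\beta\in D_\Lambda$ such that
$\la\beta,\gamma\ra$ is even for all $\gamma\in D_\Lambda$, where
representatives are taken in $\Omega_\Lambda$. Combining
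Theorem \ref{thm:ind}, \eqref{eq:split}, Lemma \ref{lem:comm}, and
Proposition \ref{prop:form}, we obtain the following.

\begin{theorem}\label{thm:decomp}
Let $X=M^{\Lambda,\lambda}$ and $m=[D_\Lambda:R_\Lambda]^{1/2}$. Then
\[
 M_D\bt X=\bigoplus_{j=1}^{|R_\Lambda|}(U^j)^{\oplus m},
\]
where the $U^j$ are inequivalent irreducible $\chi_X$-twisted modules. As a
$K$-module, $U^j$ consists of $m$ copies of each member of the $D$-orbit of $X$.
As $X$ runs over representatives of the orbits with $\chi_X=\chi$, every
irreducible $\chi$-twisted $M_D$-module is obtained exactly once.
\end{theorem}

\begin{theorem}\label{thm:count}
The number of irreducible $\chi$-twisted $M_D$-modules is
\[
 \frac{|Q/Q^\vee|\,|D\cap Z|}{|Z|\,|D|^2}\sum_\Lambda|D_\Lambda|\,|R_\Lambda|,
\]
where the sum is over the $\Lambda\in P_+^k$ such that
$\chi(\beta)=e^{-2\pi i\la\beta,\Lambda\ra}$ for all $\beta\in D\cap Z$.
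\end{theorem}

\begin{proof}
The orbit of $M^{\Lambda,\lambda}$ has $|D|/|D_\Lambda|$ members, and each
irreducible $K$-module has $|Z|$ labels $(\Lambda,\lambda+Q^\vee)$ by (K3). So
each label with character $\chi$ contributes
$|D_\Lambda||R_\Lambda|/(|Z||D|)$. The image of $Q/Q^\vee$ in $D^*$ is the
annihilator of $D\cap Z$. Hence the number of such labels with a given $\Lambda$
is $|Q/Q^\vee||D\cap Z|/|D|$ if $\Lambda$ occurs in the sum, and zero otherwise.
\end{proof}

\section{Extensions of $K$}\label{sec:ext}

Let $\cC$ and $\cK$ be the module categories of $\cL$ and $K$. Let $\cC_0$ and
$\cK_0$ be the subcategories spanned by the $\cL(\Lambda)$ and the
$M^{\Lambda,0}$ with $\Lambda\in Q$. The monodromy of $M^\alpha$ with
$M^{\Lambda,\lambda}$ is $e^{-2\pi i\la\alpha,\lambda\ra}$. By (K3), $\cK_0$ is
therefore the centralizer of the $M^\alpha$. Similarly $\cC_0$ is the
centralizer of the simple currents $\cL(\beta\cdot0)$, $\beta\in Z$. Induction
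from $V_{Q^\vee}\otimes K$ to $\cL$ sends $V_{Q^\vee}\otimes M^{\Lambda,0}$ to
$\cL(\Lambda)$. It gives a braided equivalence
\begin{equation}\label{eq:equiv}
 \cK_0\simeq\cC_0
\end{equation}
which preserves twists. We denote the simple objects of both categories by their
weights $\Lambda$. In Sections \ref{ss:adj}--\ref{ss:glue} we make the following
assumption.

\begin{hypothesis}\label{hyp}
For each $r$, either $k_r\ge9$, or $\g_r=\mfsl_2$ and $k_r\in\{3,5,7,8\}$.
\end{hypothesis}

\subsection{The adjoint module}\label{ss:adj}

In this subsection $\g$ is simple, with highest root $\theta$. We write
$\lambda\otimes\mu$ for the tensor product of finite dimensional $\g$-modules.
The \emph{length} of an object is the number of its simple summands, counted
with multiplicity.

By \cite{FZ}, the multiplicity of $\nu$ in $\lambda\bt\mu$ is at most its
multiplicity in $\lambda\otimes\mu$, with equality if
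$(\lambda+\mu+\nu)(\theta^\vee)\le2k$. Let $\Sigma$ be the set of nonzero
weights occurring in $\theta\bt\theta$. For $\nu\in\Sigma$ we have
$\nu\le2\theta$, and so
\begin{equation}\label{eq:bound}
 \nu(\theta^\vee)\le4,\qquad 0<h_\nu\le\frac{2h^\vee+2}{k+h^\vee}.
\end{equation}
Note also that $h_\theta=h^\vee/(k+h^\vee)<1$.

\begin{lemma}\label{lem:adj}
\textup{(1)} If $\nu\ne0$ and $\nu(\theta^\vee)<k$, then $\theta$ occurs in
$\nu\bt\nu^*$. This applies to all $\nu\in\Sigma$, and $\theta\in\Sigma$.

\textup{(2)} $Z_\nu=0$ for $\nu\in\Sigma$, except when $(\g,k)=(\mfsl_2,8)$ and
$\nu=2\theta$. If $\g\ne\mfsl_2,\mfsl_3$, then $Z_\mu=0$ for every $\mu$
occurring in $\theta^{\bt4}$.

\textup{(3)} $\theta\bt\theta$ has length at most $7$.

\textup{(4)} Let $k\ge9$, $\eta\in\Sigma$, and $h_\eta\ge1$. Then $h^\vee\ge7$.
If $\eta$ is self-dual, then $\eta\bt\eta$ has length at least $9$.
\end{lemma}

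\begin{proof}
The action of $\g$ shows that $\theta$ occurs in $\nu\otimes\nu^*$, and (1)
follows.

Assertion (2) is clear for $\mfsl_2$, where only the label $k/2$ is fixed. In
general, a nonzero element of $Z_\mu$ moves the affine node to a node $j\ne0$ of
mark one, so $k=\mu(\theta^\vee+\alpha_j^\vee)$. For $\mu\in\Sigma$ this is at
most $8$ by \eqref{eq:bound}. If $\g\ne\mfsl_2,\mfsl_3$, the element can be
chosen with $\alpha_j\perp\theta$. Indeed, this is automatic outside type
$\mathsf A$, and a nonzero subgroup of $\Z_n$, $n\ge4$, has an element other
than $0,\pm1$. The value of any root on $\theta^\vee+\alpha_j^\vee$ is then an
integer at most $2\sqrt2$. So again $k\le8$ if $\mu$ occurs in $\theta^{\bt4}$.

Assertion (3) follows from the decomposition of $\g\otimes\g$
\cite[Table 5]{OV}.

We prove (4). By \eqref{eq:bound}, $h^\vee\ge k-2\ge7$, and $\eta\bt\eta$ has
the same length as $\eta\otimes\eta$. Besides $0$, $\theta$, and $2\theta$, the
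self-dual summands of $\g\otimes\g$ are as follows. We omit trailing zeros, and
$\alpha$ is a simple root not orthogonal to $\theta$.
\[
\begin{array}{ll}
 \mfsl_n: & (1,1,0,\ldots,0,-1,-1);\\
 \mfso_n: & (2,1,1),\ (1,1,1,1),\ (2);\\
 \mfsp_{2n}: & (3,1),\ (2,2),\ (1,1);\\
 \mathsf E_6,\mathsf E_7,\mathsf E_8,\mathsf F_4: & 2\theta-\alpha,
 \text{ and the module of dimension }650,\ 1539,\ 3875,\ 324.
\end{array}
\]
The condition $h_\eta\ge1$ implies $(k+h^\vee)h_\eta\ge h^\vee+9$. This excludes
$\theta$, the weight $(2)$ of $\mfso_n$, the weight $(1,1)$ of $\mfsp_{2n}$, and
the modules of dimensions $650$ and $324$. For these, $(k+h^\vee)h_\eta$ equals
$h^\vee$, $h^\vee+2$, $h^\vee-1$, $18$, and $13$. It also excludes $(1,1,1,1)$
for $n<15$, where the value is $2n-8$. Two cases remain.

(a) $\eta=2\mu$, where $\mu=\theta$, or $\mu=(1,1)$ for $\mfsp_{2n}$. Then
$\mu\otimes\mu$ contains $0,\mu,2\mu$, and $2\mu-\alpha_i$ for a simple root
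$\alpha_i$. By the semigroup property of tensor products, the sum of any two of
these weights occurs in $\eta\otimes\eta$. There are nine different sums.

(b) $\eta$ is $\cW$-conjugate to $(1,1,0,0,0,-1,-1)$ in a subsystem
$\mathsf A_6$, to $(2,1,1,0)$ in a subsystem $\mathsf D_4$, or to $(3,1,0)$ in a
subsystem $\mathsf C_3$. Here the modules of dimensions $1539$ and $3875$ belong
to the first kind, as the vectors of norm $4$ in $\mathsf E_7$ or $\mathsf E_8$
form one orbit. The weight $2\theta-\alpha$ is a sum of two long roots at angle
$\pi/3$ and belongs to the second kind. The Euclidean inner products of these
three vectors with their Weyl conjugates include
\[
 0,\pm1,\pm2,\pm3,\pm4;\qquad 0,\pm2,\pm4,\pm5,\pm6;\qquad
 0,\pm6,\pm8,\pm9,\pm10.
\]
So $\eta+w\eta$, $w\in\cW$, takes at least nine norms. The dominant conjugate of
each $\eta+w\eta$ occurs in $\eta\otimes\eta$ by the PRV theorem \cite{Ku}.
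\end{proof}

\subsection{Modules over a pointed algebra}

Let $\g$ be semisimple again, and let $\cB$ be $\cC$ or $\cK$. At levels at
least $3$, the simple currents of $\cC$ are the $\cL(\beta\cdot0)$ \cite{Fu}.
Moreover, for simple $\g$ at such a level, a fusion subcategory of $\cC$ which
is not pointed contains $\cC_0$ \cite[Theorem 1]{Sa}. Hence the objects
$\theta_r$ generate $\cB_0$. By the double centralizer theorem \cite{Mu}, an
object of $\cB$ which centralizes all $\theta_r$ is pointed.

Let $A$ be a pointed algebra in $\cB$, with induction functor $F$. For a simple
object $\nu$ of $\cB_0$, the module $F(\nu)$ is local. It is simple if
$Z_\nu=0$.

\begin{lemma}\label{lem:local}
Let $Y$ be a simple local $A$-module.

\textup{(1)} $Y$ is invertible if and only if it is pointed as an object of
$\cB$.

\textup{(2)} If $Y$ is not invertible, then for some $r$ and $\nu\in\Sigma_r$,
the modules $Y^*\bt Y$ and $F(\nu)$ have a common simple summand other than the
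unit.
\end{lemma}

\begin{proof}
If $Y$ is pointed, it is induced from a simple current and so is invertible.
Put $\Theta=F(\theta_r)$. It is simple and self-dual, and it occurs in
$\Theta\bt\Theta$. Suppose that $Y^*\bt Y$ and $\Theta\bt\Theta$ share only the
unit, as happens when $Y$ is invertible. Then $Y\bt\Theta$ is simple, so the
monodromy on it is a scalar $t$. The monodromy of $Y$ with $\Theta\bt\Theta$ is
$t^2$. Hence $t^2=t$, and $t=1$.

The underlying object of $Y\bt\Theta$ is the product of $Y$ and $\theta_r$ in
$\cB$, with the same twist. So $Y$ centralizes $\theta_r$ in $\cB$. If this
happens for all $r$, then $Y$ is pointed. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:transfer}
An algebra $B$ in $\cB$ is pointed if its part $B_0$ in $\cB_0$ is pointed.
Consequently, all algebras in $\cK$ are pointed if and only if all algebras in
$\cC$ are.
\end{lemma}

\begin{proof}
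Monodromy with the simple currents gives a grading $B=\bigoplus_\psi B_\psi$ by
characters $\psi$, with neutral component $B_0$. We work in the category of
local $B_0$-modules, whose unit $\mathbf 1$ is $B_0$. Let $B_\psi\ne0$ and
$U=B_\psi\bt B_{\psi^{-1}}$. The multiplication $m:U\to\mathbf 1$ is nonzero,
since $B$ is simple. Associativity gives $m\bt\mathrm{id}=\mathrm{id}\bt m$ on
$U\bt U$. Restricting to $\mathbf 1\bt\ker m$ shows that $\ker m=0$. Thus
$B_\psi$ is invertible, and it is pointed by Lemma \ref{lem:local}. The last
assertion follows from \eqref{eq:equiv}.
\end{proof}

\subsection{Algebras joining two factors}\label{ss:glue}

Suppose that no $(\g_r,k_r)$ is exceptional, but that $\cC$ contains an algebra
which is not pointed. After discarding factors, we may assume that such an
algebra $B$ exists while all algebras in proper subproducts are pointed. Then
$\ell\ge2$.

Apply Theorem \ref{thm:DNO} to the first factor and the product of the others.
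The algebras $A$ and $A'$ are pointed. Let $F$ and $F'$ be their induction
functors, and identify $\cE$ with $\cE'$ as tensor categories. By
Lemma \ref{lem:local} (1), $\cE$ has a noninvertible simple object. If $F(\nu)$
and $F'(\nu')$ have a common simple summand in $\cE$, then Frobenius reciprocity
gives
\begin{equation}\label{eq:pair}
 \cL(\nu)^*\otimes\cL(\nu')\subset B,\qquad\text{and hence}\qquad
 h_\nu+h_{\nu'}\in\Z.
\end{equation}

\begin{lemma}\label{lem:common}
Suppose that no factor is $(\mfsl_2,8)$. Then there are $s\ge2$,
$\nu\in\Sigma_1$, and $\nu'\in\Sigma_s$ such that $F(\nu)$ and $F'(\nu')$ are
the same simple object of $\cE$.
\end{lemma}

\begin{proof}
The modules induced from the sets $\Sigma_r$ are simple by
Lemma \ref{lem:adj} (2). By Lemma \ref{lem:local} (2), $\cE$ contains $F'(\mu)$
for some $s\ge2$ and $\mu\in\Sigma_s$. By Lemma \ref{lem:adj} (1), it then
contains $\Theta'=F'(\theta_s)$, which is not invertible. Apply
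Lemma \ref{lem:local} (2) to $\Theta'$ as an $A$-module. It shows that some
$F(\nu)$ with $\nu\in\Sigma_1$ occurs in
$\Theta'\bt\Theta'=F'(\theta_s\bt\theta_s)$. Since $F(\nu)$ is not the unit, it
is $F'(\nu')$ for some $\nu'\in\Sigma_s$.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that all $k_r\ge9$. Then $B$ contains $\cL(\lambda)\otimes\cL(\lambda')$
for nonzero weights $\lambda$ of $\g_1$ and $\lambda'$ of $\g_s$ with
$h_\lambda+h_{\lambda'}=1$.
\end{lemma}

\begin{proof}
Let $Y=F(\nu)=F'(\nu')$ be as in Lemma \ref{lem:common}. If $h_\nu<1$ and
$h_{\nu'}<1$, we are done by \eqref{eq:pair}. The rest of the argument is
symmetric in the two sides, so assume that $h_\nu\ge1$. Then
$\g_1\ne\mfsl_2,\mfsl_3$ by Lemma \ref{lem:adj} (4).

Put $\Theta=F(\theta_1)$ and $\Theta'=F'(\theta_s)$. Both occur in $Y\bt Y^*$ by
Lemma \ref{lem:adj} (1). Since $Y\bt Y^*=F(\nu\bt\nu^*)$,
Lemma \ref{lem:adj} (2) shows that $\Theta'=F(\mu)$ for a nonzero $\mu$
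occurring in $\theta_1^{\bt4}$. As $\mu(\theta_1^\vee)\le8<k_1$, the object
$\Theta$ occurs in $\Theta'\bt\Theta'$. Therefore $\Theta=F'(\eta)$ for some
$\eta\in\Sigma_s$.

The weight $\eta$ is self-dual. Indeed, $\eta^*=\beta\cdot\eta$ for some
$\beta\in Z$, because $\Theta$ is self-dual. Both $\eta$ and $\eta^*$ have label
at least $5$ at the affine node and at most $4$ elsewhere, so $\beta=0$.

Now $\Theta\bt\Theta$ has length at most $7$ by Lemma \ref{lem:adj} (2) and (3).
It equals $F'(\eta\bt\eta)$, so $h_\eta<1$ by Lemma \ref{lem:adj} (4). Since
$h_{\theta_1}<1$, the pair $(\theta_1,\eta)$ has the required property by
\eqref{eq:pair}.
\end{proof}

\subsection{Classification of extensions}

We need one consequence of the classification of conformal embeddings
\cite{BB,SW}, whose list is reproduced in \cite[Appendix]{DMNO}. The pairs
\eqref{eq:LR} are conformally embedded in $\mfsl_{mn}$, $\mfso_{mn}$, and
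$\mfso_{4mn}$ at level one. They are the only conformally embedded maximal
reductive subalgebras of a simple Lie algebra which consist of two simple
ideals, both of level at least $9$.

\begin{theorem}\label{thm:ext}
Let $k_r\ge9$ for all $r$. The following are equivalent.

\textup{(1)} Every extension of $K$ is isomorphic to $M_D$ for an even code $D$.

\textup{(2)} Every extension of $L_{\widehat\g}(k,0)$ is a simple current
extension.

\textup{(3)} No $(\g_r,k_r)$ is exceptional, and $(\g_r,k_r)$, $(\g_s,k_s)$ are
not level-rank dual for any $r\ne s$.
\end{theorem}

\begin{proof}
By (K4) and Section \ref{sec:pre}, the pointed algebras in $\cK$ are the $M_D$.
So (1) and (2) are equivalent by Lemma \ref{lem:transfer}.

A nontrivial simple current of $\cC$ has conformal weight
$\sum_rk_r(\varpi^\vee_{j_r}|\varpi^\vee_{j_r})/2$, the sum being over its
nontrivial components. This is at least $9/4$. A level-rank dual pair gives an
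extension with a summand of conformal weight one, which is therefore not
pointed. Thus (2) implies (3).

Assume that (3) holds and (2) fails. Take $B$ as in Section \ref{ss:glue}, and
$s$ as in Lemma \ref{lem:one}. The part of $B$ in the factors $1$ and $s$ is an
extension $U$ of
$L_{\widehat\g_1}(k_1,0)\otimes L_{\widehat\g_s}(k_s,0)$. By
Lemma \ref{lem:one}, $U_1$ is strictly larger than
$\mathfrak b=\g_1\oplus\g_s$. The Lie algebra $U_1$ is reductive \cite{DM1}.

Both $\g_1$ and $\g_s$ act nontrivially on every irreducible summand of
$U_1/\mathfrak b$. Otherwise one of the two affine algebras would have an
extension with a summand of conformal weight one, and that factor would be
exceptional. Consequently, the centralizer of $\g_1$ in $U_1$ is $\g_s$, the
centralizer of $\g_s$ is $\g_1$, and each of them has multiplicity one in the
$\mathfrak b$-module $U_1$.

Let $\mathfrak a\subset U_1$ be minimal among the reductive subalgebras properly
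containing $\mathfrak b$. Each of $\g_1,\g_s$ lies in a simple ideal of
$\mathfrak a$, and these ideals exhaust $\mathfrak a$, since $\mathfrak b$ has
zero centralizer. If the two ideals were different, they would be $\g_1$ and
$\g_s$. Hence $\mathfrak a$ is simple.

By \cite{DM2}, $\mathfrak a$ generates a simple affine vertex operator algebra
of positive integral level. This algebra contains the conformal vector of $U$,
which is the Sugawara vector of $\mathfrak b$. The difference of the two
Sugawara vectors commutes with $\mathfrak a$, so it is zero. Thus
$\mathfrak b\subset\mathfrak a$ is a conformal embedding of a maximal reductive
subalgebra. It follows that $(\g_1,k_1)$ and $(\g_s,k_s)$ are level-rank dual,
contrary to (3).
\end{proof}

\begin{theorem}\label{thm:sl2}
Let $k\ge2$. Every extension of $K(\mfsl_2,k)^{\otimes\ell}$, for every
$\ell\ge1$, is a $\Z_k$-code vertex operator algebra $M_D$ if and only if
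$k\notin\{2,4,6,10,28\}$.
\end{theorem}

\begin{proof}
The exceptional levels of $\mfsl_2$ are $10$ and $28$ \cite{KO}. For $k\ge9$ the
assertion therefore follows from Theorem \ref{thm:ext}. We label weights by
integers $j$, so that $\Sigma\subset\{2,4\}$ and $h_j=j(j+2)/4(k+2)$.

Let $k\in\{3,5,7,8\}$. By Lemma \ref{lem:transfer}, it suffices to exclude the
algebra $B$ of Section \ref{ss:glue}. If $k$ is odd, then
Lemma \ref{lem:common} and \eqref{eq:pair} show that $k+2$ divides $4$, $8$, or
$12$, which is false.

If $k=8$, then by Lemma \ref{lem:local} the category $\cE$ contains a
noninvertible simple summand $Y$ of some $F'(\nu')$ with $\nu'\in\Sigma_s$. By
the same lemma, $Y^*\bt Y$ shares a simple summand with $F(2)$ or $F(4)$. That
summand also lies in $F'(j)$ for an even weight $j$ of $\g_s$. But $h_2=1/5$,
$h_4=3/5$, and $h_j\in\{0,1/5,3/5\}+\Z$. This contradicts \eqref{eq:pair}.

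For $k=4$ and $\ell=3$, the principal embedding $\mfsl_2\subset\mfsl_3$ and
$\mathsf A_2^3\subset\mathsf E_6$ make $V_{\mathsf E_6}$ an extension of $\cL$.
It contains $\cL(2,2,2)$. For $k=6$ and $\ell=2$, the conformal embedding
$\mfso_3\oplus\mfso_3\subset\mfso_9$ gives an extension containing $\cL(2,4)$.
These summands lie in $\cC_0$ and are not simple currents. So \eqref{eq:equiv}
gives extensions of $K$ which are not pointed.

Finally, the moonshine module $V^\natural$ is an extension of
$K(\mfsl_2,2)^{\otimes48}$ \cite{DMZ}. Suppose that it were a commutant in a
lattice vertex operator algebra $V_\Gamma$. As it is holomorphic, we would have
$V_\Gamma=V^\natural\otimes V'$, with $(V_\Gamma)_1\subset V'$. This is
impossible, because the conformal vector of $V_\Gamma$ lies in the subalgebra
generated by $(V_\Gamma)_1$. By Theorem \ref{thm:MD}, $V^\natural$ is not of the
form $M_D$.
\end{proof}

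In the affirmative cases of Theorems \ref{thm:ext} and \ref{thm:sl2}, the
results of Sections \ref{sec:MD} and \ref{sec:mod} apply to every extension of
$K$. The example of $V^\natural$ shows that the lattice realization itself can
fail at the excluded levels.

\section{Examples}\label{sec:ex}

Let $K=K(\mfsl_2,k)^{\otimes\ell}$. Then $N=(\sqrt2\mathsf A_{k-1})^\ell$, and
$D$ is even when $(\xi|\xi)=0$ in $\Z_k$ for all $\xi\in D$. If $k$ is even,
$Z_\Lambda$ is the binary code of all words supported on the positions where
$\Lambda$ has label $k/2$. Since $\la\varpi^\vee,\varpi^\vee\ra=k/2$, the form
$\phi_\Lambda$ is trivial for $k\equiv0\pmod4$, and it is given by the standard
inner product for $k\equiv2\pmod4$. Thus Theorem \ref{thm:decomp} recovers the
classification in \cite{AYY}.

Let $\g=\mfso_8$, $k=2$, and $D=Z\cong\Z_2\times\Z_2$. This code is even. The
weight $\theta$ is fixed by $Z$, and $\la\varpi_1^\vee,\varpi_4^\vee\ra=1$, so
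$R_\theta=0$. Hence $M^{\theta,0}$ lies in a unique irreducible $M_D$-module,
where it has multiplicity two. Theorem \ref{thm:count} gives eight irreducible
modules in all. This agrees with the fact that $M_D$ is the commutant of $\h$ in
$V_{\mathsf E_7}$, which is the lattice vertex operator algebra of
$\mathsf A_1^3$.

By the tables of \cite{Ga}, the exceptional levels are $5,9,21$ for $\mfsl_3$,
they are $3,7,12$ for $\mfsp_4$, and $3,4$ for $\mathsf G_2$. Take any tensor
product of parafermion algebras of types $\mfsl_2$, $\mfsl_3$, $\mfsp_4$, and
$\mathsf G_2$ at levels at least $9$. By Theorem \ref{thm:ext}, all its
extensions are of the form $M_D$ exactly when none of $(\mfsl_2,10)$,
$(\mfsl_2,28)$, $(\mfsl_3,9)$, $(\mfsl_3,21)$, $(\mfsp_4,12)$ is a factor.

\begin{thebibliography}{99}

\bibitem{ADJR} C. Ai, C. Dong, X. Jiao, and L. Ren, The irreducible modules and
fusion rules for the parafermion vertex operator algebras,
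\emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{AYY} T. Arakawa, H. Yamada, and H. Yamauchi, $\Z_k$-code vertex
operator algebras, \emph{J. Math. Soc. Japan} 73 (2021), 185--209.

\bibitem{BB} F. A. Bais and P. Bouwknegt, A classification of subgroup
truncations of the bosonic string, \emph{Nuclear Phys. B} 279 (1987).

\bibitem{CKM} T. Creutzig, S. Kanade, and R. McRae, Tensor categories for vertex
operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} 295 (2024).

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych, and V. Ostrik, The Witt
group of non-degenerate braided fusion categories,
\emph{J. Reine Angew. Math.} 677 (2013).

\bibitem{DNO} A. Davydov, D. Nikshych, and V. Ostrik, On the structure of the
Witt group of braided fusion categories, \emph{Selecta Math.} 19 (2013).

\bibitem{DLY} C. Dong, C. H. Lam, and H. Yamada, $W$-algebras related to
parafermion algebras, \emph{J. Algebra} 322 (2009).

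\bibitem{DM1} C. Dong and G. Mason, Rational vertex operator algebras and the
effective central charge, \emph{Int. Math. Res. Not.} (2004).

\bibitem{DM2} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex
operator algebras, \emph{Int. Math. Res. Not.} (2006).

\bibitem{DMZ} C. Dong, G. Mason, and Y. Zhu, Discrete series of the Virasoro
algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} 56, Part 2
(1994).

\bibitem{DR} C. Dong and L. Ren, Representations of the parafermion vertex
operator algebras, \emph{Adv. Math.} 315 (2017).

\bibitem{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992).

\bibitem{Fu} J. Fuchs, Simple WZW currents, \emph{Comm. Math. Phys.} 136 (1991).

\bibitem{FSS} J. Fuchs, A. N. Schellekens, and C. Schweigert, A matrix $S$ for
all simple current extensions, \emph{Nuclear Phys. B} 473 (1996).

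\bibitem{Ga} T. Gannon, Exotic quantum subgroups and extensions of affine Lie
algebra VOAs, part I, arXiv:2301.07287.

\bibitem{HKL} Y.-Z. Huang, A. Kirillov, Jr., and J. Lepowsky, Braided tensor
categories and extensions of vertex operator algebras,
\emph{Comm. Math. Phys.} 337 (2015).

\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third
edition, Cambridge University Press, 1990.

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay
correspondence and the ADE classification of $\widehat{\mfsl}_2$ conformal field
theories, \emph{Adv. Math.} 171 (2002).

\bibitem{KMY} M. Kitazume, M. Miyamoto, and H. Yamada, Ternary codes and vertex
operator algebras, \emph{J. Algebra} 223 (2000).

\bibitem{Ku} S. Kumar, Proof of the Parthasarathy--Ranga Rao--Varadarajan
conjecture, \emph{Invent. Math.} 93 (1988).

\bibitem{Lam} C. H. Lam, Induced modules for orbifold vertex operator algebras,
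\emph{J. Math. Soc. Japan} 53 (2001).

\bibitem{Li} H. Li, Certain extensions of vertex operator algebras of affine
type, \emph{Comm. Math. Phys.} 217 (2001).

\bibitem{Mi} M. Miyamoto, Binary codes and vertex operator (super)algebras,
\emph{J. Algebra} 181 (1996).

\bibitem{Mu} M. M\"uger, On the structure of modular categories,
\emph{Proc. London Math. Soc.} 87 (2003).

\bibitem{OV} A. L. Onishchik and E. B. Vinberg, \emph{Lie Groups and Algebraic
Groups}, Springer, 1990.

\bibitem{Sa} S. Sawin, Closed subsets of the Weyl alcove and TQFTs,
\emph{Pacific J. Math.} 228 (2006).

\bibitem{SW} A. N. Schellekens and N. P. Warner, Conformal subalgebras of
Kac--Moody algebras, \emph{Phys. Rev. D} 34 (1986).

\bibitem{TL} V. Toledano Laredo, Positive energy representations of the loop
groups of non-simply connected Lie groups, \emph{Comm. Math. Phys.} 207 (1999).

\bibitem{YY} H. Yamada and H. Yamauchi, $\Z_{2k}$-code vertex operator algebras,
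arXiv:1912.01345.

\bibitem{Ya} H. Yamauchi, Module categories of simple current extensions of
vertex operator algebras, \emph{J. Pure Appl. Algebra} 189 (2004).

\end{thebibliography}

\end{document}
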